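# Optimal rates and efficient estimation for misspecified volatility models under noise and asynchronicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogihara showed that a misspecified volatility model can be fitted to noisy, nonsynchronous observations with excess divergence $O_P(n^{-1/4})$, and proved a mixed normal limit theorem for the parameter. We lower the first bound to $O_P(n^{-1/2}\log n)$ by averaging two fitted models. This rate is minimax, including the logarithm, and it cannot be attained uniformly by a single fitted model. We also construct a parameter estimator whose asymptotic covariance is never larger than Ogihara's, can be smaller by an arbitrary factor, and equals the semiparametric bound. Neither result needs his diagonal dominance condition.

## 1. Known results and what is new

Let $dY_t=\mu_t\,dt+b_t\,dW_t$ be a $\gamma$-dimensional process on $[0,1]$, and put $c_t=b_tb_t^\top$. Coordinate $k$ is observed at its own times, with local intensity $na^k_t$ and with additive noise of variance $v_k$. We approximate $c_t$ by $f(t,X_t)$, where $X$ is a covariate process and $f$ ranges over a model, such as a neural network. The model need not contain the truth. Put

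$$A_t=\operatorname{diag}\Big(\sqrt{a_t^k/v_k}\Big),\qquad Q_t=A_tc_tA_t,\qquad B_t=A_tf(t,X_t)A_t .$$

Ogihara [O] identified the analogue of the Kullback–Leibler divergence for this problem:

$$D(f)=\frac14\int_0^1\operatorname{tr}\big[(Q_t^{1/2}-B_t^{1/2})^2B_t^{-1/2}\big]dt .$$

For a model $(f_\sigma)$ with $\sigma\in\bar\Lambda\subset\mathbb R^d$, he constructed a bias-corrected quasi-likelihood estimator $\check\sigma$. His main results are the following.

- **[O, Theorem 3.2]** $D(f_{\check\sigma})-\min_\sigma D(f_\sigma)=O_P(n^{-1/4})$.
- **[O, Theorem 3.4]** If the random minimiser $\sigma_*$ is unique and interior, with Hessian $\Gamma_2>0$, then $n^{1/4}(\check\sigma-\sigma_*)\to N(0,\Gamma_2^{-1}\Gamma_1\Gamma_2^{-1})$ stably.

Both require diagonal dominance: the matrix of absolute off-diagonal correlations of $f_\sigma$ must have norm less than one. This excludes, for example, a common correlation of $1/(\gamma-1)$ or more.

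To my knowledge these are the best results for this problem. Related work treats correctly specified bivariate models [O18], efficient estimation of the integrated covariance [Re, BHMR, AB, Ho], and functionals $\int g(c_t)dt$ under synchronous noisy sampling [Ch]. Gloter and Yoshida [GY] give risk bounds for neural networks with noise-free synchronous data on a growing time horizon.

We prove three results. The upper bounds hold in every dimension, without diagonal dominance.

1. **The rate can be squared, up to a logarithm.** An average of two fitted models has excess divergence at most $O_P(d\,n^{-1/2}\log n)$. No identifiability or Hessian condition is needed, and the model may grow with $n$ (Theorem 1).
2. **This is optimal.** The rate $d\,n^{-1/2}\log n$ is minimax. Estimators confined to the model cannot beat $n^{-1/4}$ uniformly (Theorem 2).
3. **The variance can be made minimal.** We replace $\Gamma_1$ by the efficient matrix $\Gamma_*\le\Gamma_1$ (Theorem 3).

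The spectral statistics and their optimal weights come from [Re, BHMR, AB]. The averaging step adapts ideas from aggregation of independent data: star and midpoint estimators [Au, KRV], $Q$-aggregation [Ri, DRZ], and offset bounds [LRS]. In that setting the suboptimality of selectors is classical [JRT].

## 2. Assumptions and results

We write $\langle S,S'\rangle=\operatorname{tr}(SS')$ for symmetric matrices and $|\cdot|$ for the Euclidean norm. The filtration $(\mathcal F_t)$ satisfies the usual conditions, and $W$ is an $(\mathcal F_t)$-Brownian motion.

Our estimators use $M$ blocks $I_m=(t_m,t_{m+1}]$, $0\le m<M$, where $t_m=mh$ and $h=1/M$. Two choices of $M$ are made below. We abbreviate $A_m=A_{t_m}$, $c_m=c_{t_m}$, and so on. Let $\mathcal G_t$ be generated by $\mathcal F_t$ and the noise up to time $t$, and let $\mathbb E_m=\mathbb E[\,\cdot\mid\mathcal G_{t_m}]$.

### 2.1 Assumptions

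**(A1)** $db_t=b'_t\,dt+b''_t\,dW_t$, and $\mu,b,b',b''$ are bounded and progressive. The matrix $c_t$ may be singular.

**(A2)** We observe $Y^k_{\tau^k_i}+\varepsilon^k_i$. The errors are mutually independent, independent of $\mathcal F_1$, and centred, with variances $v_k>0$ and uniformly bounded eighth moments. Estimators $\hat v_k=v_k+O_P(n^{-1/2})$ are given.

**(A3)** The times $\tau_i^k$ and the positive Lipschitz functions $a^k$ are $\mathcal F_0$-measurable. (Independent sampling times can be added to $\mathcal F_0$.) Let $N_k(I)$ count the times $\tau_i^k\in I$. Let $\Delta_n(r)$ be the maximum of $|rN_k(I)/n-a^k_{\inf I}|$ over $k$ and over the $r$ equal subintervals $I$ of $(0,1]$. There is a known integer sequence $\ell_n$, with $n^{1/3}\le\ell_n\le n^{1/2-\eta}$ for some $\eta>0$, such that

$$\Delta_n(r_n)=O_P\big(n^\epsilon\sqrt{r_n/n}\big)\quad\text{for every }\epsilon>0\text{ and every sequence }\ell_n\le r_n\le n .$$

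**(A4)** $X$ is càdlàg and adapted, and $\mathbb E|X_t-X_s|^2+\mathbb E\big|\mathbb E[X_t-X_s\mid\mathcal F_s]\big|\le K(t-s)$ for $s\le t$. For $m\ge1$ we observe $\mathcal G_{t_m}$-measurable proxies $\hat X_m$ with

$$\mathbb E|\hat X_m-X_{t_{m-1}}|^2+\mathbb E\big|\mathbb E_{m-1}[\hat X_m-X_{t_{m-1}}]\big|\le Kh .$$

Here the expectations may be restricted to $\mathcal F_0$-events of probability tending to one.

A family of functions of $(t,x)$ is *uniformly smooth* if its members are bounded and Lipschitz in $(t,x)$ and have $x$-derivatives that are Lipschitz in $x$, all with one deterministic constant independent of $n$.

**Comparison with [O].** Ogihara reduces his hypotheses by localisation to a bounded form [B1′], in which $\mu=0$. We state ours directly in bounded form.

Conditions (A1)–(A3), the condition on $X$, and uniform smoothness of $f_\sigma$ and $\partial_\sigma f_\sigma$ follow from his [B1′], [B2] and [V]. For (A3), note that [B2] gives $\mathbb E\Delta_n(r_n)^q\le C_qr_n(r_n/n)^{q/2}$ for all even $q$. We need no lower bound on the sampling gaps.

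The proxy condition replaces his [A1].5. It differs in being stated on our blocks and in requiring approximate centring. It holds for his proxy, the average over the preceding block, when $X$ is sampled at independent times with frequency of order $n$ and with martingale difference errors of bounded variance. This includes $X=Y$.

### 2.2 The contrast

On each interval $I$ of the $\ell_n$-partition put $\hat a^k_t=\ell_nN_k(I)/n$, and let $\hat A_t=\operatorname{diag}\big(\sqrt{\hat a^k_t/\hat v_k}\big)$. By (A2) and (A3), for some $\epsilon_0>0$,

$$e_n:=\sup_t|\hat A_t-A_t|+|\hat v-v|=O_P(n^{-1/4-\epsilon_0}).\tag{1}$$

Split each block into $L=\lceil n^{1/3}\rceil$ equal bins. Let $N^k_{ml}$ and $\bar Y^k_{ml}$ be the number and the average of the observations of coordinate $k$ in bin $l$ of block $m$. With $\varphi_j(x)=\sqrt2\sin(\pi jx)$ and $\nabla_l\varphi_j=\varphi_j(l/L)-\varphi_j((l-1)/L)$, define

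$$U^k_{mj}=h^{-1/2}\sum_{l=1}^{L-1}\varphi_j(l/L)\,(\bar Y^k_{m,l+1}-\bar Y^k_{ml}),\qquad q^k_{mj}=\frac1h\sum_{l=1}^L\frac{(\nabla_l\varphi_j)^2}{N^k_{ml}},$$

$$Z_{mj}=U_{mj}U_{mj}^\top-\operatorname{diag}(\hat v_kq^k_{mj}).$$

These quantities are well defined with probability tending to one. Otherwise the estimators are defined arbitrarily.

For $S>0$ write $\Theta=(ASA)^{-1/2}$ and

$$\Phi(A,S,c)=\tfrac14\operatorname{tr}\big(AcA\,\Theta+\Theta^{-1}\big).$$

Then $R(f)=\int_0^1\Phi(A_t,f(t,X_t),c_t)\,dt$ differs from $D(f)$ by a term free of $f$. Given local estimates $\hat c_m$, we use the contrast

$$\hat R(f)=h\sum_m\Phi(\hat A_m,f_m,\hat c_m),\qquad f_m=f(t_m,\hat X_m).\tag{2}$$

It has $O(\sqrt n)$ terms and involves only $\gamma\times\gamma$ matrices.

### 2.3 The optimal rate

For $S,S'>0$, with corresponding $\Theta,\Theta'$, define a mean and its Jensen gap:

$$S\#_AS'=A^{-1}\Big(\frac{\Theta+\Theta'}2\Big)^{-2}A^{-1},\qquad \Psi(A,S,S')=\tfrac18\operatorname{tr}(\Theta^{-1}+\Theta'^{-1})-\tfrac12\operatorname{tr}\big[(\Theta+\Theta')^{-1}\big].$$

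Take $M=\lceil\sqrt n\rceil$ and $\hat c_m=Z_{m1}$, and sum over $m\ge1$ in (2). Put $\hat J(f,g)=h\sum_{m\ge1}\Psi(\hat A_m,f_m,g_m)$. For a model $\mathcal M_n$, set

$$\hat f_1\in\arg\min_{f\in\mathcal M_n}\hat R(f),\qquad \hat f_2\in\arg\min_{f\in\mathcal M_n}\{\hat R(f)-\hat J(\hat f_1,f)\},\qquad \hat f=\hat f_1\#_{\hat A_t}\hat f_2 .$$

Measurable minimisers up to an error $n^{-1/2}$ suffice.

**Theorem 1.** Assume (A1)–(A4). Let $\mathcal M_n$ be a deterministic, uniformly smooth family of symmetric matrix functions $f\ge K^{-1}I$. Suppose it contains an $n^{-1/2}$-net for the supremum norm with at most $e^{H_n}$ elements. Then

$$D(\hat f)\le\inf_{f\in\mathcal M_n}D(f)+O_P\Big(\frac{1+H_n}{\sqrt n}\Big).$$

In particular, if $f_\sigma$ is Lipschitz in a bounded parameter $\sigma\in\mathbb R^d$, the remainder is $O_P(d\,n^{-1/2}\log n)$.

For the lower bounds, let $\mathcal C$ be the set of 1-Lipschitz functions $c:[0,1]\to[1,3]$. Let $\mathbb P_c$ be the law of

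$$\int_0^{i/n}\sqrt{c_t}\,dW_t+\varepsilon_i,\qquad 1\le i\le n,$$

with standard normal errors. Here $A=v=1$ are known. The constants in the proof of Theorem 1 depend only on those in the assumptions, so its bound is uniform over $\mathcal C$.

**Theorem 2.** There is an absolute constant $\theta>0$ with the following properties.

(a) For each $d$ there is a model $(f_\sigma)_{\sigma\in[0,1]^d}\subset\mathcal C$, independent of $n$ and $C^3$ in $(t,\sigma)$, such that for all large $n$ every positive-valued estimator $\tilde f$ satisfies

$$\sup_\sigma\mathbb P_{f_\sigma}\big(D(\tilde f)\ge\theta\,d\,n^{-1/2}\log n\big)\ge\tfrac12 .$$

(b) There is an analytic one-parameter model such that every estimator $\tilde\sigma$ satisfies

$$\sup_{c\in\mathcal C}\mathbb P_c\big(D(f_{\tilde\sigma})-\min_\sigma D(f_\sigma)\ge\theta n^{-1/4}\big)\ge\tfrac14 .$$

### 2.4 The optimal variance

Now take $M=\lceil\sqrt n/\log n\rceil$, $j_n=\lceil\log^2n\rceil$ and $m_n=\lceil n^{1/8}\rceil$. Put $\kappa=h\sqrt n$ and $u_j=\pi j/\kappa$. For $Q\ge0$ define linear maps on symmetric matrices by

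$$\mathcal I_j(Q)S=(Q+u_j^2I)^{-1}S(Q+u_j^2I)^{-1},\qquad \mathcal I=\sum_{j=1}^{j_n}\mathcal I_j,\qquad \mathcal W_j=\mathcal I^{-1}\mathcal I_j .$$

These maps commute and are self-adjoint, and $\sum_j\mathcal W_j$ is the identity. Let $\tilde Q_m$ be the Euclidean projection of $m_n^{-1}\sum_{i=m-m_n}^{m-1}\hat A_mZ_{i1}\hat A_m$ onto $\{0\le Q\le(\log n)I\}$. Define $\hat c_m$ by

$$\hat A_m\hat c_m\hat A_m=\sum_{j=1}^{j_n}\mathcal W_j(\tilde Q_m)\big(\hat A_mZ_{mj}\hat A_m\big).$$

Sum over $m\ge m_n$ in (2), and let $\hat\sigma$ minimise $\hat R(f_\sigma)$ over $\bar\Lambda$, where $\Lambda\subset\mathbb R^d$ is bounded and open.

**Theorem 3.** Assume (A1)–(A4), and that $\mu=b\vartheta$ with $\vartheta$ bounded and progressive. Suppose that $f_\sigma\ge K^{-1}I$, and that $(f_\sigma)$ and $(\partial_\sigma f_\sigma)$ are uniformly smooth and Lipschitz in $\sigma$ for the supremum norm.

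(a) Without any identifiability condition, $D(f_{\hat\sigma})-\min_\sigma D(f_\sigma)=o_P(n^{-1/4})$.

Suppose further that $\partial^2_\sigma f_\sigma$ is continuous, and that almost surely $D(f_\sigma)$ has a unique minimiser $\sigma_*\in\Lambda$, with Hessian $\Gamma_2>0$. For $z\in\mathbb R^d$, let $B_t$, $\dot B_t=z\cdot\partial_\sigma B_t$ and $\dot\Theta_t=z\cdot\partial_\sigma(B_t^{-1/2})$ be evaluated at $\sigma_*$.

(b) $n^{1/4}(\hat\sigma-\sigma_*)\to N(0,\Gamma_2^{-1}\Gamma_*\Gamma_2^{-1})$ $\mathcal F_1$-stably, where

$$z^\top\Gamma_*z=\frac12\int_0^1\operatorname{tr}\big(\dot\Theta_tQ_t\dot\Theta_tQ_t^{1/2}\big)\,dt .$$

(c) $z^\top\Gamma_*z\le z^\top\Gamma_1z$. The inequality is strict unless $(Q_t-B_t)\dot B_t+\dot B_t(Q_t-B_t)=0$ for almost every $t$. The ratio of the two variances can be arbitrarily large.

(d) In the Gaussian experiment of [Ho], recalled in Section 6.3, with no covariate, no regular estimator of $\sigma_*$ has smaller asymptotic variance in any direction.

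The drift condition is automatic if $c$ is uniformly positive definite, and it holds under [B1′]. Part (a) concerns a fixed law, so it is consistent with Theorem 2(b).

## 3. Preliminaries

By conditioning on an $\mathcal F_0$-event of probability close to one, we may assume that $a^k$, $1/a^k$ and the Lipschitz constants of $a^k$ have deterministic bounds. This preserves (A1)–(A4).

Since $ML=O(n^{5/6})$, (A3) gives events $\Omega_n\in\mathcal F_0$ with $\mathbb P(\Omega_n)\to1$ on which the proxy bound holds and

$$N^k_{ml}=\frac{nh}L\,a^k_{t_m}\big(1+O(n^{-1/16})\big)\tag{3}$$

uniformly. We work on $\Omega_n$ and set all summands to zero outside it. This affects no martingale property. By (1), we may treat $\hat A_t$ as lying in a fixed compact convex set of positive diagonal matrices.

The letter $C$ denotes constants, and $\lambda_n$ denotes bounds of the form $C(\log n)^C$. Both may change from line to line. A superscript $\circ$ means that $(\hat A,\hat v)$ is replaced by $(A,v)$. By (A4),

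$$\omega_n:=h+\sum_{m\ge1}\int_{I_m}|\hat X_m-X_t|^2dt=O_P(h).\tag{4}$$

**Lemma 1** ([BT]). Let $\xi_m$ be square-integrable martingale differences with conditional variances $s_m^2$. Then

$$\mathbb E\exp\Big\{\sum\xi_m-\tfrac12\sum(\xi_m^2+s_m^2)\Big\}\le1 .$$

*Proof.* For real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. Hence the conditional mean of $e^{\xi_m-\xi_m^2/2}$ is at most $e^{s_m^2/2}$. ∎

**Lemma 2.** For $j\le j_n$,

$$U^k_{mj}=h^{-1/2}\int_{I_m}\psi^k_{mj}\,dY^k+\nu^k_{mj},\qquad \nu^k_{mj}=\sum_{i:\,\tau_i^k\in I_m}\alpha^k_{ij}\varepsilon^k_i .$$

The coefficients are $\mathcal F_0$-measurable and satisfy

$$|\psi^k_{mj}|\le\sqrt2,\quad \Big|\psi^k_{mj}(t)-\varphi_j\Big(\frac{t-t_m}h\Big)\Big|\le\lambda_nn^{-1/3},\quad|\alpha^k_{ij}|\le\lambda_nn^{-1/4},\quad\sum_i(\alpha_{ij}^k)^2=q^k_{mj}\le\lambda_n .$$

Moreover,

$$\mathbb E_m|U_{mj}|^8\le\lambda_n,\qquad|\mathbb E_mZ^\circ_{mj}-c_m|\le\lambda_n\big(n^{-1/3}+\|\mu\|_\infty\sqrt h\big),\tag{5}$$

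$$\mathbb E_m\big[A_m\nu_{mj}\nu_{mj'}^\top A_m\big]=u_j^2\,1_{\{j=j'\}}I+O(\lambda_nn^{-1/16}).\tag{6}$$

For $M=\lceil\sqrt n\rceil$ and $j=1$, these bounds hold with $\lambda_n=C$.

*Proof.* Let $w(t)$ be the fraction of the sampling times in the bin of $t$ that are at least $t$. The signal part of $\bar Y^k_{m,l+1}-\bar Y^k_{ml}$ is

$$\int_{\text{bin }l}(1-w)\,dY^k+\int_{\text{bin }l+1}w\,dY^k .$$

As $\varphi_j(0)=\varphi_j(1)=0$, the weight $\psi^k_{mj}$ on each bin $l$ is a convex combination of $\varphi_j((l-1)/L)$ and $\varphi_j(l/L)$. Summation by parts gives $\alpha^k_{ij}=-h^{-1/2}\nabla_l\varphi_j/N^k_{ml}$ for $\tau_i^k$ in bin $l$. The bounds on the coefficients follow from (3) and $|\nabla_l\varphi_j|\le Cj/L$.

The eighth moment bound follows from the Burkholder and Rosenthal inequalities. By (A1), $|\mathbb E_mc_t-c_m|\le Ch$ on $I_m$. So the Brownian part of $U_{mj}$ has conditional covariance $c_m+O(\lambda_nn^{-1/3})$. The drift part is at most $C\|\mu\|_\infty\sqrt h$. The noise is conditionally independent of both and has covariance $\operatorname{diag}(v_kq^k_{mj})$. This proves (5).

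Finally, (6) follows from (3) and the identity

$$\sum_l\nabla_l\varphi_j\nabla_l\varphi_{j'}=4L\sin^2\Big(\frac{\pi j}{2L}\Big)1_{\{j=j'\}}.\qquad∎$$

**Lemma 3.** Consider a family $F(t,x,c)=\langle p(t,x),c\rangle+r(t,x)$ with $\mathcal F_0$-measurable, uniformly smooth coefficients $p,r$. Suppose that a deterministic set of at most $e^H$ indices gives a $Cn^{-1/2}$-net for the coefficients. Then

$$\sup_F\Big|h\sum_{m\ge1}F(t_m,\hat X_m,c_m)-\int_0^1F(t,X_t,c_t)\,dt\Big|=O_P\big(h(1+H)\big).$$

*Proof.* It suffices to treat the net. The block $I_0$ contributes $O(h)$. Put $\mathbf X_t=(X_t,c_t)$, $\hat{\mathbf X}_m=(\hat X_m,c_m)$ and $\delta_m=\hat{\mathbf X}_m-h^{-1}\int_{I_m}\mathbf X_t\,dt$.

Expand $F(t_m,\cdot)$ around $\mathbf X_{t_{m-1}}$. The error on block $m$ is $h\nabla F(t_m,\mathbf X_{t_{m-1}})\delta_m$, plus a remainder bounded uniformly in $F$ by

$$C\int_{I_m}\big(h+|\hat{\mathbf X}_m-\mathbf X_{t_{m-1}}|^2+|\mathbf X_t-\mathbf X_{t_{m-1}}|^2\big)dt .$$

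These remainders sum to $O_P(h)$. By (A1) and (A4), $\mathbb E|\delta_m|^2+\mathbb E|\mathbb E_{m-1}\delta_m|\le Ch$. We may therefore replace $\delta_m$ by $\delta_m-\mathbb E_{m-1}\delta_m$ at a total cost $O_P(h)$.

The variables $\nabla F(t_m,\mathbf X_{t_{m-1}})(\delta_m-\mathbb E_{m-1}\delta_m)$ are martingale differences along even $m$, and along odd $m$. Apply Lemma 1 and a union bound. With probability at least $1-4e^{-x}$, both sums are bounded in absolute value, for every $F$ in the net, by

$$H+x+C\sum_m\big(|\delta_m|^2+\mathbb E_{m-1}|\delta_m|^2\big).$$

The last sum has bounded expectation. ∎

## 4. Proof of Theorem 1

Put $\rho_n=(1+H_n)/\sqrt n$, and define

$$\|f-g\|^2=\int_0^1|f-g|^2(t,X_t)\,dt,\qquad\|f-g\|_n^2=h\sum_m|f_m-g_m|^2,$$

$$J(f,g)=\int_0^1\Psi\big(A_t,f(t,X_t),g(t,X_t)\big)dt .$$

By the Lipschitz property and (4),

$$\|f-g\|_n^2\le2\|f-g\|^2+O_P(h).\tag{7}$$

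All $O_P$ terms in this section are uniform over $f,g\in\mathcal M_n$.

### Step 1: convexity

The part of $\Phi$ that depends on $c$ is linear in $\Theta$. Hence

$$R(f\#_Ag)=\tfrac12R(f)+\tfrac12R(g)-J(f,g).\tag{8}$$

The second derivative of $\Theta\mapsto\operatorname{tr}\Theta^{-1}$ in a symmetric direction $S$ is

$$2\operatorname{tr}(\Theta^{-1}S\Theta^{-1}S\Theta^{-1})\ge2\|\Theta\|_{\rm op}^{-3}|S|^2 .$$

Also, $\Theta\mapsto A^{-1}\Theta^{-2}A^{-1}$ is Lipschitz on compact sets of positive definite matrices. So there is a constant $\theta_0>0$ with

$$J(f,g)\ge\theta_0\|f-g\|^2.\tag{9}$$

### Step 2: three uniform estimates

We claim that for every fixed $\theta>0$,

$$|(\hat R-R)(f)-(\hat R-R)(g)|\le\theta\|f-g\|^2+O_P(\rho_n),\tag{10}$$

$$|\hat J(f,g)-J(f,g)|\le\theta\|f-g\|^2+O_P(\rho_n),\tag{11}$$

$$|R(f\#_{\hat A}g)-R(f\#_Ag)|\le\theta\|f-g\|^2+O_P(\rho_n).\tag{12}$$

By Young's inequality and (7), a term of size $O_P(n^{-1/4})\|f-g\|$ or $O_P(n^{-1/4})\|f-g\|_n$ satisfies a bound of this form.

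*Proof of (12).* The mean $\#$ is smooth, and $S\#_AS=S$ for all $A$. Hence $|S\#_{\hat A}S'-S\#_AS'|\le C|\hat A-A||S-S'|$. The left side of (12) is therefore at most $Ce_n\|f-g\|$.

*Proof of (11).* The smooth function $\Psi$ is nonnegative and vanishes when $S=S'$. Its gradient in all variables vanishes there too, so $|\nabla\Psi|\le C|S-S'|$. On $I_m$, the arguments of $\Psi$ in $\hat J$ and in $J$ differ by at most $\delta(t)=C(e_n+h+|\hat X_m-X_t|)$. The values thus differ by at most

$$C\big(|f-g|(t,X_t)+\delta(t)\big)\delta(t).$$

By (1) and (4), $\int\delta(t)^2dt=O_P(n^{-1/2})$. The block $I_0$ contributes $O(h)$. Cauchy–Schwarz gives (11).

*Proof of (10).* We replace the ingredients of $\hat R(f)-\hat R(g)$ in three stages.

(i) *Replace $(\hat A_m,Z_{m1})$ by $(A_m,Z^\circ_{m1})$.* Bounding the mixed second derivatives of $\Phi$ shows that the change is at most

$$Ce_nh\sum_m(1+|Z^\circ_{m1}|)\,|f_m-g_m|=O_P(e_n)\|f-g\|_n .$$

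(ii) *Replace $Z^\circ_{m1}$ by $c_m$.* Let $p_m^f=\frac14A_m(A_mf_mA_m)^{-1/2}A_m$. This is $\mathcal G_{t_m}$-measurable and bounded, and $|p^f_m-p^g_m|\le C|f_m-g_m|$. The change is

$$h\sum_m\langle p_m^f-p_m^g,\;Z^\circ_{m1}-c_m\rangle .$$

We use the Fuk–Nagaev inequality [Na, Corollary 1.8]. For independent centred variables $\xi_i$ it states that

$$\mathbb P\Big(\Big|\sum\xi_i\Big|>x\Big)\le Cx^{-8}\sum\mathbb E\xi_i^8+2\exp\Big(-\frac{x^2}{C\sum\mathbb E\xi_i^2}\Big).$$

Apply it to $\nu^k_{m1}$, for which $\sum_i(\alpha^k_{i1})^8\le Cn^{-3/2}$. The Brownian part of $U_{m1}$ has bounded quadratic variation, and the drift part is bounded. So for some $C_1\ge1$,

$$\mathbb P(|U_{m1}|>x\mid\mathcal G_{t_m})\le C_1e^{-x^2/C_1}+C_1/n\qquad(x\ge0).$$

Let $U'_m=U_{m1}1\{|U_{m1}|^2\le C_1\log n\}$. With probability $1-O(M/n)$, we have $U'_m=U_{m1}$ for all $m$. Moreover $\mathbb P(|U_m'|>x\mid\mathcal G_{t_m})\le2C_1e^{-x^2/C_1}$ for all $x\ge0$.

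When no truncation occurs, $Z^\circ_{m1}-c_m=\zeta_m+\beta_m$, where

$$\zeta_m=U_m'U_m'^\top-\mathbb E_m[U_m'U_m'^\top],\qquad \beta_m=\mathbb E_m[U_m'U_m'^\top]-\operatorname{diag}(v_kq^k_{m1})-c_m .$$

By Cauchy–Schwarz, truncation changes the conditional mean by $O(n^{-1/2})$. Hence (5) gives $|\beta_m|\le Cn^{-1/4}$, and the $\beta_m$ contribute at most $Cn^{-1/4}\|f-g\|_n$.

The $\zeta_m$ are conditionally centred and uniformly subexponential. So for all sufficiently small fixed $s>0$,

$$\mathbb E\exp\Big\{s\sum_m\langle p^f_m-p^g_m,\zeta_m\rangle-Cs^2\sum_m|f_m-g_m|^2\Big\}\le1 .$$

With probability at least $1-e^{-x}$, all ordered pairs in the net therefore satisfy

$$h\sum_m\langle p^f_m-p^g_m,\zeta_m\rangle\le Cs\|f-g\|_n^2+\frac{h(2H_n+x)}s .$$

Passing from the net to $\mathcal M_n$ doubles the first term and adds $Cn^{-1/2}(1+h\sum|\zeta_m|)=O_P(n^{-1/2})$. Take $s$ small and use (7).

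(iii) *Replace the sum by the integral.* By Lemma 3,

$$h\sum_m\Phi(A_m,f_m,c_m)=R(f)+O_P(\rho_n).$$

This proves (10).

### Step 3: conclusion

Fix $f\in\mathcal M_n$. Put $d_1=\|\hat f_1-f\|$ and $d_2=\|\hat f_1-\hat f_2\|$, so that $\|\hat f_2-f\|^2\le2(d_1^2+d_2^2)$. The definitions of $\hat f_1$ and $\hat f_2$, with (10) and (11), give

$$R(\hat f_1)-R(f)\le\theta d_1^2+O_P(\rho_n),$$

$$R(\hat f_2)-R(f)\le J(\hat f_1,\hat f_2)-J(\hat f_1,f)+3\theta(d_1^2+d_2^2)+O_P(\rho_n).$$

Average these inequalities and use (8) and (12):

$$R(\hat f)-R(f)\le-\tfrac12J(\hat f_1,\hat f_2)-\tfrac12J(\hat f_1,f)+3\theta(d_1^2+d_2^2)+O_P(\rho_n).$$

Take $\theta=\theta_0/6$. By (9), the first three terms on the right have a nonpositive sum. The remainder is uniform in $f$, so the theorem follows. ∎

## 5. Proof of Theorem 2

We first show that for $c,c'\in\mathcal C$,

$$\mathrm{KL}(\mathbb P_c,\mathbb P_{c'})\le C\sqrt n\,\|c-c'\|_\infty^2.\tag{13}$$

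Bounds of this type appear in [MS].

The observations have covariance $\mathbf V_c=I+\mathbf T_c$, where $(\mathbf T_c)_{ij}=\int_0^{(i\wedge j)/n}c_t\,dt$. Let $\epsilon=\|c-c'\|_\infty$ and $\mathbf D=\mathbf V_c-\mathbf V_{c'}$. Then $\mathbf V_c,\mathbf V_{c'}\ge\mathbf V_1$ and $-\epsilon\mathbf T_1\le\mathbf D\le\epsilon\mathbf T_1$. The symmetrised divergence equals

$$\tfrac12\operatorname{tr}(\mathbf V_c^{-1}\mathbf D\mathbf V_{c'}^{-1}\mathbf D)\le\tfrac12\operatorname{tr}\big[(\mathbf V_1^{-1}\mathbf D)^2\big]\le\tfrac{\epsilon^2}2\operatorname{tr}\big[(\mathbf V_1^{-1}\mathbf T_1)^2\big].$$

The last step uses that $-S\le S'\le S$ implies $\operatorname{tr}S^2-\operatorname{tr}S'^2=\operatorname{tr}[(S-S')(S+S')]\ge0$.

The eigenvalues of $\mathbf T_1$ are $\big[4n\sin^2\frac{(2j-1)\pi}{4n+2}\big]^{-1}\le3n/j^2$. So the last trace is at most $\sum_j\min(1,3n/j^2)^2\le C\sqrt n$. This proves (13).

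**Part (a).** Fix $\phi\in C_c^\infty(0,1)$ with $0\le\phi\le1$ and $\phi(1/2)=1$. For $k\ge k_0$, put $p_k=dk$ and $\epsilon_k=\theta_1\sqrt{p_k}\,2^{-8k}$, where $\theta_1$ is a small absolute constant.

Divide $[2^{-k},2^{1-k}]^d$ into $2^{p_k}$ cubes of side $4^{-k}$. Label them by $w\in\{0,1\}^{p_k}$, and let $\sigma^{k,w}$ be their lower corners. Define

$$f_\sigma(t)=2+\sum_{k\ge k_0}\sum_w\epsilon_k\prod_{i=1}^d\phi\big(4^k(\sigma_i-\sigma_i^{k,w})\big)\sum_{l=1}^{p_k}w_l\,\phi(p_kt-l+1).$$

The terms have disjoint supports. Those of level $k$ have $C^3$ norm at most $C_d\epsilon_k(4^k+p_k)^3$, which tends to zero. So $f$ is $C^3$, and $f_\sigma\in\mathcal C$ if $k_0$ is large.

Given a large $n$, choose $k$ with $2^{32k}\le n<2^{32(k+1)}$. The Varshamov–Gilbert bound [Ts, Lemma 2.9] gives at least $2^{p_k/8}$ labels at mutual Hamming distance at least $p_k/8$. Take as hypotheses the functions $f_\sigma$ at the centres of the corresponding cubes. Their squared $L^2$ distances are at least $\epsilon_k^2\|\phi\|_2^2/8$.

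By (13), their divergences are at most $C2^{16}\theta_1^2p_k$. For small $\theta_1$ this is at most $\frac14\log2^{p_k/8}$. By Fano's inequality, every test has maximal error probability at least $\frac34-8/p_k\ge\frac12$.

Here $D(\tilde f)=\frac14\int(\tilde f^{1/2}-c^{1/2})^2\tilde f^{-1/2}$. Clipping $\tilde f$ to $[1,3]$ does not increase the integrand, and after clipping $D(\tilde f)\ge\|\tilde f-c\|_2^2/84$. Apply the testing bound to the hypothesis nearest to $\tilde f$. Under some hypothesis, $D(\tilde f)\ge\epsilon_k^2/C$ with probability at least $\frac12$. Since $\epsilon_k^2\ge\theta_1^2dk/\sqrt n$ and $k\ge(\log_2n)/64$, part (a) follows.

**Part (b).** Let

$$f_\sigma(t)=\big(1+\tfrac12\cos(2\pi t-\sigma)\big)^{-2},\quad|\sigma|\le2\pi,\qquad c^\pm_t=2\mp\epsilon\cos2\pi t .$$

The integral $\int f_\sigma^{1/2}$ does not depend on $\sigma$. Hence the excess divergence of $f_\sigma$ under $c^\pm$ is exactly $\frac\epsilon{16}(1\mp\cos\sigma)$.

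Take $\epsilon=\theta_2n^{-1/4}$ with $\theta_2$ small. By (13) and Pinsker's inequality, the two laws are within $\frac12$ in total variation. So

$$\mathbb P_{c^+}(\cos\tilde\sigma\le0)+\mathbb P_{c^-}(\cos\tilde\sigma>0)\ge\tfrac12 .$$

On each of these events the corresponding excess is at least $\epsilon/16$. ∎

## 6. Proof of Theorem 3

### 6.1 A uniform stable limit theorem

**Proposition 4.** Assume (A1)–(A4) and $\mu=b\vartheta$ as in Theorem 3. Let $G(t,x,\sigma)$ be an $\mathcal F_0$-measurable symmetric matrix function that is bounded and Lipschitz with deterministic constants. Put $G_m(\sigma)=G(t_m,\hat X_m,\sigma)$ and

$$\mathbb G_n(\sigma)=n^{1/4}h\sum_{m\ge m_n}\langle G_m(\sigma),A_m(\hat c_m-c_m)A_m\rangle .$$

Then $\mathbb G_n$ is asymptotically uniformly equicontinuous in probability, and $\sup_\sigma|\mathbb G_n(\sigma)|=O_P(1)$. For every $\mathcal F_1$-measurable $\sigma_*\in\bar\Lambda$, $\mathbb G_n(\sigma_*)$ converges stably to $N(0,\mathcal V(\sigma_*))$, where

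$$\mathcal V(\sigma)=8\int_0^1\operatorname{tr}\big(G_tQ_tG_tQ_t^{1/2}\big)dt,\qquad G_t=G(t,X_t,\sigma).$$

*Proof.* The assertions are invariant under an equivalent change of measure with $\mathcal F_1$-measurable density. By Girsanov's theorem we may assume $\mu=0$. This preserves (A1)–(A3), (1) and (4). We use no other moment bound from (A4).

**Step 1: reduction to a martingale.** On $\{0\le Q\le(\log n)I\}$, the norms of $(Q+u_j^2I)^{\pm1}$ and $\mathcal I(Q)^{\pm1}$ are at most $\lambda_n$. Hence $\mathcal W_j$ is $\lambda_n$-Lipschitz there. The projection is 1-Lipschitz. Therefore

$$|\hat c_m-\hat c^\circ_m|\le\lambda_ne_n\Big(1+\sum_j|U_{mj}|^2\Big)\Big(1+\frac1{m_n}\sum_{i=m-m_n}^{m-1}|U_{i1}|^2\Big).$$

By (1) and (5), $h\sum_m|\hat c_m-\hat c_m^\circ|=o_P(n^{-1/4})$.

The weights $\mathcal W_j(\tilde Q^\circ_m)$ are $\mathcal G_{t_m}$-measurable and sum to the identity. So (5) gives $|\mathbb E_m\hat c^\circ_m-c_m|\le\lambda_nn^{-1/3}$. With $V_j=A_mU_{mj}$, it follows that, uniformly in $\sigma$,

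$$\mathbb G_n(\sigma)=\sum_m\langle G_m(\sigma),\Xi_m\rangle+o_P(1),$$

$$\Xi_m=n^{1/4}h\sum_j\mathcal W_j(\tilde Q^\circ_m)\big(V_jV_j^\top-\mathbb E_m[V_jV_j^\top]\big).$$

**Step 2: freezing the volatility.** Define $\Xi'_m$ like $\Xi_m$, using

$$V_j'=A_m\Big(h^{-1/2}b_{t_m}\int_{I_m}\varphi_j\Big(\frac{t-t_m}h\Big)dW_t+\nu_{mj}\Big).$$

By (A1) and Lemma 2, $\mathbb E_m|V_j-V_j'|^4\le\lambda_nh^2$. Since $n^{1/2}h^2=\kappa h$,

$$\mathbb E_m|\Xi_m-\Xi_m'|^2\le\lambda_nh^2,\qquad\mathbb E_m|\Xi_m'|^4\le\lambda_nh^2.\tag{14}$$

Both arrays are martingale differences. So for fixed $\sigma$, we have $\mathbb G_n(\sigma)=\sum_m\xi_m+o_P(1)$, where $\xi_m=\langle G_m(\sigma),\Xi_m'\rangle$.

**Step 3: the variance.** Put $P_j=Q_m+u_j^2I$. By (6), the centred vector $(V'_j)_j$ has conditional covariance $\operatorname{diag}(P_j)+O(\lambda_nn^{-1/16})$. Its fourth cumulants come only from the noise, and they are $O(\lambda_nn^{-1/2})$ by Lemma 2. The variance formula for quadratic forms gives

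$$\mathbb E_m\xi_m^2=2h\kappa\sum_j\operatorname{tr}(K_jP_jK_jP_j)+O(h\lambda_nn^{-1/16}),\qquad K_j=\mathcal W_j(\tilde Q_m^\circ)G_m .$$

By (5), (A1) and the orthogonality of martingale differences,

$$\mathbb E|\tilde Q^\circ_m-Q_m|\le\lambda_n\big(m_n^{-1/2}+(m_nh)^{1/2}+n^{-1/3}\big)\le\lambda_nn^{-1/16}.$$

We may thus replace $\tilde Q_m^\circ$ by $Q_m$, with a total error that tends to zero in $L^1$. The main term becomes

$$2h\kappa\sum_j\langle K_j,\mathcal I_j(Q_m)^{-1}K_j\rangle=2h\kappa\,\langle G_m,\mathcal I(Q_m)^{-1}G_m\rangle .$$

Use an eigenbasis of $Q_m$, with eigenvalues $s_a^2$. The map $\kappa\,\mathcal I(Q_m)^{-1}$ multiplies entry $(a,b)$ by

$$\Big(\frac1\kappa\sum_{j\le j_n}\frac1{(u_j^2+s_a^2)(u_j^2+s_b^2)}\Big)^{-1}.$$

Since $\kappa\to\infty$ and $u_{j_n}\to\infty$, this tends to $2s_as_b(s_a+s_b)$, by the formula

$$\int_{\mathbb R}\frac{du}{(u^2+s_a^2)(u^2+s_b^2)}=\frac\pi{s_as_b(s_a+s_b)} .\tag{15}$$

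This includes the case $s_as_b=0$, where the integral is infinite. The multipliers are monotone in $s_a$ and $s_b$ and their limit is continuous, so the convergence is locally uniform.

The main term is therefore $8h\operatorname{tr}(G_mQ_mG_mQ_m^{1/2})+o(h)$, uniformly in $m$. By (4),

$$\sum_m\mathbb E_m\xi_m^2\to\mathcal V(\sigma)\quad\text{in probability}.$$

Taking for $G$ the elements of a fixed basis and using (14), we also obtain

$$\sum_m\mathbb E\big(|\Xi_m|^2+|\Xi_m'|^2\big)\le C.\tag{16}$$

**Step 4: stable convergence for fixed $\sigma$.** We follow Jacod [Ja], giving the argument because $\mathcal G_t$ depends on $n$.

Write $\mathcal V=\mathcal V(\sigma)$, which is bounded by a constant $C_2$. Set $\xi_m=0$ once the predictable sum $\sum_{l\le m}\mathbb E_l\xi_l^2$ exceeds $C_2+1$. With probability tending to one this changes nothing. By (14),

$$\phi_m:=\mathbb E_me^{i\xi_m}=1-\tfrac12\mathbb E_m\xi_m^2+O(\lambda_nh^{3/2}),\qquad \mathbb E_m\xi_m^2\le\lambda_nh .$$

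Thus $\prod_m\phi_m\to e^{-\mathcal V/2}$ in probability, and $\mathcal E_m=\prod_{l<m}e^{i\xi_l}/\phi_l$ is a uniformly bounded martingale.

Let $\chi$ be bounded and $\mathcal F_1$-measurable. Put $\chi_t=\mathbb E[\chi\mid\mathcal F_t]=\mathbb E[\chi\mid\mathcal G_t]$ and $\Delta_m\chi=\chi_{t_{m+1}}-\chi_{t_m}$. Then

$$|\mathbb E[\chi\mathcal E_M]-\mathbb E\chi|=\Big|\sum_m\mathbb E\big[\mathcal E_m\phi_m^{-1}e^{i\xi_m}\Delta_m\chi\big]\Big|\le C\sum_m\mathbb E\big|\mathbb E_m[\xi_m\Delta_m\chi]\big|+C\sum_m\mathbb E\big[\xi_m^2|\Delta_m\chi|\big].$$

The last sum tends to zero by Cauchy–Schwarz and (14).

For the other sum, write $\chi_t=\chi_0+\int_0^ty_s\,dW_s+N_t$, with $N$ orthogonal to $W$. After integrating out the noise of block $m$, $\xi_m$ is a centred quadratic form in Wiener integrals over $I_m$, with $\mathcal G_{t_m}$-measurable coefficients. Such a form is a stochastic integral against $W$, so it is conditionally orthogonal to the increment of $N$. It is even in $W$, so it is also conditionally orthogonal to the increment of $W$.

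With $\bar y_m=h^{-1}\int_{I_{m-1}}y_t\,dt$, we therefore have

$$\mathbb E_m[\xi_m\Delta_m\chi]=\mathbb E_m\Big[\xi_m\int_{I_m}(y_t-\bar y_m)\,dW_t\Big].$$

By Cauchy–Schwarz and (16), the sum is at most $C\big(\mathbb E\sum_m\int_{I_m}|y_t-\bar y_m|^2dt\big)^{1/2}$. This tends to zero because $y\in L^2(dt\otimes\mathbb P)$.

Hence $\mathbb E[\chi\mathcal E_M]\to\mathbb E\chi$. Replacing $\chi$ by $\chi e^{-\mathcal V/2}$ gives

$$\mathbb E\big[\chi e^{i\sum\xi_m}\big]\to\mathbb E\big[\chi e^{-\mathcal V/2}\big].$$

Applied to all multiples of $G$, this is stable convergence.

**Step 5: equicontinuity and a random parameter.** By (16), $T_n=\sum_m(|\Xi_m|^2+\mathbb E_m|\Xi_m|^2)$ is tight. Lemma 1 and the Chernoff bound give

$$\mathbb P\Big(\Big|\sum_m\langle G_m(\sigma)-G_m(\sigma'),\Xi_m\rangle\Big|>x,\ T_n\le w\Big)\le2\exp\Big(-\frac{x^2}{Cw|\sigma-\sigma'|^2}\Big).$$

So the process $1_{\{T_n\le w\}}\sum_m\langle G_m(\sigma),\Xi_m\rangle$ has sub-Gaussian increments. By Dudley's entropy bound, its expected oscillation over $|\sigma-\sigma'|\le\delta\le1$ is at most $C\sqrt w\,\delta\sqrt{\log(2/\delta)}$, uniformly in $n$. This proves equicontinuity. Together with Step 4, it gives $\sup_\sigma|\mathbb G_n(\sigma)|=O_P(1)$.

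If $\sigma_*$ takes finitely many values, apply Step 4 on each of its level sets. A general $\sigma_*$ is a uniform limit of such variables. Equicontinuity and the continuity of $\mathcal V$ complete the proof. ∎

### 6.2 Parts (a) and (b)

Write $R(\sigma)$ and $\hat R(\sigma)$ for $R(f_\sigma)$ and $\hat R(f_\sigma)$, and put $\Theta_\sigma=(A_tf_\sigma(t,x)A_t)^{-1/2}$. The following errors in $\hat R$, and in its gradient, are $o_P(n^{-1/4})$ uniformly in $\sigma$.

- Replacing the first argument $\hat A_m$ of $\Phi$ by $A_m$ costs $Ce_n(1+h\sum|\hat c_m|)=O_P(\lambda_ne_n)$.
- The discretisation error is $O_P(h\log n)$, by Lemma 3.
- The omitted blocks contribute $O(m_nh)$.

Since $\Phi$ is affine in $c$, it follows that, uniformly in $\sigma$,

$$n^{1/4}(\hat R-R)=\mathbb G_n^{(0)}+o_P(1),\qquad n^{1/4}\nabla(\hat R-R)=\mathbb G_n^{(1)}+o_P(1).\tag{17}$$

Here $\mathbb G_n^{(0)}$ is the process of Proposition 4 with $G=\Theta_\sigma/4$. The coordinates of $\mathbb G_n^{(1)}$ correspond to $G=\partial_{\sigma_i}\Theta_\sigma/4$.

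By (17), $R(\hat\sigma)\to\min R$ in probability. As $R$ is continuous on a compact set, the distance from $\hat\sigma$ to a nearest minimiser $\sigma'_n$ tends to zero in probability. By equicontinuity,

$$R(\hat\sigma)-R(\sigma_n')\le(\hat R-R)(\sigma_n')-(\hat R-R)(\hat\sigma)=o_P(n^{-1/4}).$$

This proves (a).

Under the additional assumptions, $\hat\sigma\to\sigma_*\in\Lambda$ in probability. With probability tending to one,

$$0=n^{1/4}\nabla\hat R(\hat\sigma)=(\Gamma_2+o_P(1))\,n^{1/4}(\hat\sigma-\sigma_*)+\mathbb G_n^{(1)}(\sigma_*)+o_P(1).$$

By Proposition 4 and the Cramér–Wold device, $\mathbb G^{(1)}_n(\sigma_*)\to N(0,\Gamma_*)$ stably. This proves (b).

### 6.3 Parts (c) and (d)

Suppress $t$, and put

$$P_u=Q+u^2I,\qquad K_u=(B+u^2I)^{-1}\dot B(B+u^2I)^{-1}.$$

Ogihara's matrix $\Gamma_1$ is a sum of three terms, which arise as the three integrals in [O, Lemma A.6]. Adding their integrands gives

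$$z^\top\Gamma_1z=\frac1{4\pi}\int_0^1\int_{\mathbb R}\operatorname{tr}(K_uP_uK_uP_u)\,du\,dt.\tag{18}$$

We use this integral form, which is what his proof derives. The closed form of $\mathfrak K_2$ in the arXiv version lacks a factor 2 in its last term.

Differentiating $\int_{\mathbb R}(B+u^2I)^{-1}du=\pi B^{-1/2}$ gives $\int_{\mathbb R}K_u\,du=-\pi\dot\Theta$. In an eigenbasis of $Q$, Cauchy–Schwarz and (15) yield

$$\int_{\mathbb R}(K_u)_{ab}^2\,(u^2+s_a^2)(u^2+s_b^2)\,du\ge\pi\,\dot\Theta_{ab}^2\,s_as_b(s_a+s_b).$$

Summing over $a,b$ gives

$$\int_{\mathbb R}\operatorname{tr}(K_uP_uK_uP_u)\,du\ge2\pi\operatorname{tr}(\dot\Theta Q\dot\Theta Q^{1/2}).$$

Hence $\Gamma_1\ge\Gamma_*$.

Equality forces every entry of $P_uK_uP_u$ to be constant in $u$. As $u\to\infty$,

$$P_uK_uP_u=\dot B+u^{-2}\{(Q-B)\dot B+\dot B(Q-B)\}+O(u^{-4}).$$

This gives the condition for strictness.

For the size of the gain, take $\gamma=1$, $A=1$, $f_\sigma=\sigma$ and $\int c_t\,dt=1$, so that $\sigma_*=1$. Since

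$$\int_{\mathbb R}\frac{(u^2+c)^2}{(u^2+1)^4}\,du=\frac\pi{16}(5c^2+2c+1),$$

we obtain

$$\frac{\Gamma_1}{\Gamma_*}=\frac{5\int c_t^2\,dt+3}{8\int c_t^{3/2}\,dt}.$$

This is unbounded as $c$ concentrates on a short interval. In this special case it is the known gap between the estimators of [Xi] and [Re]. Part (c) is proved.

For (d) we use Holtz's semiparametric convolution theorem [Ho, Section 2]. In his experiment:

- $\mu=0$, and $c$ is deterministic, uniformly positive definite, and of Sobolev regularity $\beta>1/2$;
- the noise is Gaussian with known variances;
- the sampling times are quantiles of distributions with positive densities that are Hölder of order greater than $\beta$.

An estimator is *regular* if its error, centred at the current value of the target and multiplied by $n^{1/4}$, has the same limit law under all local alternatives $c+n^{-1/4}H$ of that regularity. For the linear functional $\int\langle G_t,A_tc_tA_t\rangle dt$, his theorem states that this limit law is the convolution of

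$$N\Big(0,\ 8\int_0^1\operatorname{tr}(G_tQ_tG_tQ_t^{1/2})\,dt\Big)$$

with another distribution.

By uniqueness of the minimiser and the implicit function theorem,

$$z^\top\Gamma_2\{\sigma_*(c+n^{-1/4}H)-\sigma_*(c)\}=-\frac{n^{-1/4}}4\int_0^1\langle\dot\Theta_t,A_tH_tA_t\rangle\,dt+o(n^{-1/4}).$$

So if $\tilde\sigma$ is regular for $\sigma_*$ at $c$, then $z^\top\Gamma_2\tilde\sigma$, shifted by a constant, is regular for the linear functional with $G=-\dot\Theta/4$. Its limit variance is therefore at least $z^\top\Gamma_*z$. This proves (d). ∎
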